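\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tM}{\widetilde{\mathsf{M}}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bv}{\mathbf{v}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of continuity of the spectral gap]
{A short proof of continuity of the\\ centro-affine spectral gap for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

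\begin{document}

\begin{abstract}
For $n\geq 3$, we give a short proof of the theorem of Hu and Ivaki that the first nonconstant even centro-affine eigenvalue is Hausdorff continuous on full-dimensional origin-symmetric polytopes in $\R^n$. The main step is an elementary formula for the energy of a facet function in terms of finite differences.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq 3$. The facets of an origin-symmetric polytope $P\subseteq\R^n$ carry a weighted graph Laplacian \cite{HI26a}, whose first nonconstant even eigenvalue $\lambda_{1,e}(P)$ is recalled in \eqref{eq:rayleigh}. We reprove the following result of Hu and Ivaki \cite[Thm.~1.1]{HI26b}, in which the number of facets may be unbounded.

\begin{theorem}\label{thm:main}
Let $P_\nu$ and $P$ be full-dimensional polytopes in $\R^n$. If every $P_\nu$ is origin-symmetric and $P_\nu\to P$ in the Hausdorff metric, then
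\[
\lambda_{1,e}(P_\nu)\to\lambda_{1,e}(P).
\]
\end{theorem}

The harder half is lower semicontinuity. As in \cite{HI26b}, we extend a facet function $f$ to a function $\hat f$ on $\R^n$ that is constant along rays. With $\bv_P$ the gradient of the Minkowski functional of $P$, we show that the energy of $f$ equals
\[
(n-1)\sup_{z\in\R^n}\int_{P\cap(P-z)}
\frac{(\hat f(x+z)-\hat f(x))^2}{\ip{\bv_P(x+z)-\bv_P(x)}{z}}\,dx
\]
(Lemma~\ref{lem:energy}). This comes from the Cauchy--Schwarz inequality along a segment, and it supplies all three facts needed for lower semicontinuity (Proposition~\ref{prop:lower}). The denominator is $O(|z|)$, so sequences of bounded mass and energy are precompact in $L^2_{\mathrm{loc}}$. The integrand converges pointwise, so Fatou's lemma bounds the energy of a limit. The denominator vanishes when $x$ and $x+z$ lie over the same facet, so the limit is a facet function. The distributional Hessian, the dual energy, and the $\mathrm{BV}$ estimate for $\hat f|\hat f|$ in \cite[Sec.~3]{HI26b} are not needed.

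For upper semicontinuity we keep the test functions of \cite{HI26b}. We bound their energy by comparing two volumes directly (Proposition~\ref{prop:upper}), without the theory of type chambers quoted there from \cite{HI26a}. No result of either paper is assumed. Apart from basic convexity, we use only the three textbook facts at the end of Section~\ref{sec:background}. Further credits follow the proof.

\section{Background}\label{sec:background}

We write $B$ for the Euclidean unit ball, $\cH^k$ for Hausdorff measure, $\Vol=\cH^n$, and $h_L(v)=\max_{x\in L}\ip{v}{x}$.

Let $Q\subseteq\R^n$ be a polytope with the origin in its interior. Denote its facets by $F_i$, their outer unit normals by $u_i$, and put $h_i=h_Q(u_i)$. We write $i\sim j$ if $R_{ij}=F_i\cap F_j$ has dimension $n-2$. With $\theta_{ij}$ the angle between $u_i$ and $u_j$, set
\[
m_i=h_i\cH^{n-1}(F_i),\qquad
c_{ij}=\frac{h_ih_j\cH^{n-2}(R_{ij})}{\sin\theta_{ij}}\quad(i\sim j).
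\]
A \emph{facet function} $f$ assigns a real number $f_i$ to each facet, and $\one$ is the constant function $1$. Mass, centered mass, and energy are given by
\begin{gather*}
\sM_Q(f,g)=\sum_i m_if_ig_i,\qquad \sM_Q(f)=\sM_Q(f,f),\\
\tM_Q(f)=\sM_Q(f)-\frac{\sM_Q(f,\one)^2}{\sM_Q(\one)},\qquad
\sL_Q(f)=\sum_{\{i,j\}:\,i\sim j}c_{ij}(f_i-f_j)^2.
\end{gather*}
If $Q=-Q$, we call $f$ \emph{even} when it takes equal values on opposite facets, and
\begin{equation}\label{eq:rayleigh}
\lambda_{1,e}(Q)=\min\bigl\{\sL_Q(f)/\tM_Q(f): f\text{ even and nonconstant}\bigr\}.
\end{equation}

The points $v_i=u_i/h_i$ are the vertices of the polar body $Q^*$, and the cone over $F_i$ is
\[
C_i=\{x:\ip{v_i}{x}\geq\ip{v_k}{x}\text{ for all }k\}.
\]
Define the \emph{radial extension} $\hat f$ and the field $\bv_Q$ almost everywhere by $\hat f=f_i$ and $\bv_Q=v_i$ on $\operatorname{int}C_i$. Thus $\bv_Q(x)$ is the unique maximizer of $\ip{\cdot}{x}$ on $Q^*$. In particular, $\ip{\bv_Q(y)-\bv_Q(x)}{y-x}\geq0$.

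The open pyramid $U_i=\operatorname{int}(C_i\cap Q)$ has volume $m_i/n$, so
\begin{equation}\label{eq:mass}
\sM_Q(f,g)=n\int_Q\hat f\hat g\,dx.
\end{equation}
For $i\sim j$, the \emph{wall} between $U_i$ and $U_j$ is the pyramid $W_{ij}=\operatorname{conv}(\{0\}\cup R_{ij})$ in the hyperplane $(v_i-v_j)^\perp$. Its base lies in $\{\ip{v_i}{x}=1\}$, so its height is $1/|w|$, where $w$ is the projection of $v_i$ onto $(v_i-v_j)^\perp$. Computing the area of the triangle $0,v_i,v_j$ in two ways gives $|w|\,|v_i-v_j|=\sin\theta_{ij}/(h_ih_j)$. Hence
\begin{equation}\label{eq:wall}
(n-1)\cH^{n-1}(W_{ij})=c_{ij}|v_i-v_j|.
\end{equation}

From now on, $P_\nu\to P$ are polytopes with the origin in their interiors. Then $P_\nu^*\to P^*$, and the indicator functions of $P_\nu$ converge to that of $P$ off $\partial P$. A limit of maximizers is a maximizer, so
\begin{equation}\label{eq:v-limit}
\bv_{P_\nu}\to\bv_P\quad\text{almost everywhere, with a uniform bound.}
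\end{equation}
Also, if facet functions $f_\nu$ on $P_\nu$ and $f$ on $P$ satisfy $\hat f_\nu\to\hat f$ in $L^2_{\mathrm{loc}}(\R^n)$, then \eqref{eq:mass} gives
\begin{equation}\label{eq:mass-limit}
\sM_{P_\nu}(f_\nu)\to\sM_P(f),\qquad \tM_{P_\nu}(f_\nu)\to\tM_P(f).
\end{equation}

We use the following classical facts.

\smallskip
\noindent\emph{The Kolmogorov--Riesz theorem} \cite[Thm.~IV.25]{Bre83}. If $(g_\nu)$ is bounded in $L^2(2rB)$ and $\sup_\nu\|g_\nu(\cdot+z)-g_\nu\|_{L^2(rB)}\to0$ as $z\to0$, then a subsequence converges in $L^2(rB)$.

\smallskip
\noindent\emph{The first variation of volume} \cite[Sec.~7.5]{Sch14}. Let $K_t\subseteq\R^d$ be given by finitely many inequalities $\ip{x}{w_k}\leq b_k+t\beta_k$ with $|w_k|=1$. If $K_0$ is a $d$-dimensional polytope and each of its facets is defined by only one of the inequalities, then
\begin{equation}\label{eq:first-variation}
\frac{d}{dt}\Big|_{t=0}\cH^d(K_t)=\sum_k\beta_k\,\cH^{d-1}\bigl(K_0\cap\{\ip{x}{w_k}=b_k\}\bigr).
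\end{equation}

\smallskip
\noindent\emph{Minkowski's theorem on mixed volumes} \cite[Sec.~5.1]{Sch14}. For a fixed convex body $L$, the function $p_Q(t)=\Vol((1-t)Q+tL)$ is a polynomial on $[0,1]$. Its coefficients are Hausdorff continuous in $Q$, and
\begin{equation}\label{eq:minkowski}
p_Q'(0)=\sum_i\bigl(h_L(u_i)-h_i\bigr)\cH^{n-1}(F_i)=\sum_im_i\bigl(h_L(v_i)-1\bigr).
\end{equation}

\section{Continuity of the spectral gap}

\subsection{Radial extensions and the difference energy}

\begin{definition}
For $z\in\R^n$, the \emph{difference energy} of a measurable function $g:\R^n\to\R$ is
\begin{equation}\label{eq:difference-energy}
E_z(Q,g)=(n-1)\int_{Q\cap(Q-z)}
\frac{(g(x+z)-g(x))^2}{\ip{\bv_Q(x+z)-\bv_Q(x)}{z}}\,dx,
\end{equation}
where $0/0=0$ and $a^2/0=\infty$ for $a\neq0$.
\end{definition}

With this convention, $a^2/b=\sup_{s\in\R}(2sa-s^2b)$ is a lower semicontinuous function of $(a,b)\in\R\times[0,\infty)$.

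\begin{lemma}\label{lem:energy}
Every facet function $f$ on $Q$ satisfies $\sL_Q(f)=\sup_{z\in\R^n}E_z(Q,\hat f)$.
\end{lemma}

\begin{proof}
Fix $z$, put $s_{ij}=\ip{v_j-v_i}{z}$, and write $i\to j$ if $i\sim j$ and $s_{ij}>0$. For such a pair and a Borel set $A\subseteq W_{ij}$, the prism $A-[0,1]z$ has height $s_{ij}/|v_i-v_j|$. By \eqref{eq:wall},
\begin{equation}\label{eq:prism}
(n-1)\Vol(A-[0,1]z)=c_{ij}s_{ij}\,\frac{\cH^{n-1}(A)}{\cH^{n-1}(W_{ij})}.
\end{equation}

For almost every $x\in Q\cap(Q-z)$, the segment $[x,x+z]\subseteq Q$ has no endpoint on a hyperplane $(v_i-v_j)^\perp$, $i\neq j$, and misses the cones over the faces of $Q$ of dimension at most $n-3$. Indeed, the excluded points $x$ lie in finitely many hyperplanes. Such a segment visits distinct cones $C_{i_0},\dots,C_{i_k}$ in turn, crossing the walls $W_{i_{l-1}i_l}$ transversally, and so $i_0\to\cdots\to i_k$. If $k=0$, the integrand of $E_z(Q,\hat f)$ vanishes at $x$. Otherwise, by the Cauchy--Schwarz inequality, it equals
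\[
\frac{\bigl(\sum_{l}(f_{i_l}-f_{i_{l-1}})\bigr)^2}{\sum_{l}s_{i_{l-1}i_l}}
\leq\sum_{l}\frac{(f_{i_l}-f_{i_{l-1}})^2}{s_{i_{l-1}i_l}}
\leq\sum_{i\to j}\frac{(f_j-f_i)^2}{s_{ij}}\,\chi_{ij}(x),
\]
where $\chi_{ij}$ is the indicator function of $W_{ij}-[0,1]z$. Integrating and using \eqref{eq:prism}, we get $E_z(Q,\hat f)\leq\sL_Q(f)$.

Conversely, take $z$ parallel to no wall, so that each adjacent pair has exactly one orientation $i\to j$. For $t>0$, let
\[
A_{ij}^t=\{y\in W_{ij}:y-tz\in U_i,\ y+tz\in U_j\}.
\]
Each relative interior point of $W_{ij}$ belongs to $A_{ij}^t$ for all small $t$, so $\cH^{n-1}(A_{ij}^t)\to\cH^{n-1}(W_{ij})$ as $t\to0^+$. If $x\in A_{ij}^t-(0,1)tz$, then $x\in U_i$ and $x+tz\in U_j$ by convexity. These prisms are therefore disjoint, and on them the integrand of $E_{tz}(Q,\hat f)$ is $(f_j-f_i)^2/(ts_{ij})$. By \eqref{eq:prism} with $tz$ in place of $z$,
\[
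E_{tz}(Q,\hat f)\geq\sum_{i\to j}c_{ij}(f_j-f_i)^2\,
\frac{\cH^{n-1}(A_{ij}^t)}{\cH^{n-1}(W_{ij})}
\longrightarrow\sL_Q(f)\qquad(t\to0^+).\qedhere
\]
\end{proof}

\subsection{Compactness and lower semicontinuity}

\begin{proposition}\label{prop:lower}
Let $f_\nu$ be facet functions on $P_\nu$ with $\sM_{P_\nu}(f_\nu)+\sL_{P_\nu}(f_\nu)\leq C$ for all $\nu$. Then there is a facet function $f$ on $P$ such that $\hat f_\nu\to\hat f$ in $L^2_{\mathrm{loc}}(\R^n)$ along a subsequence, and
\[
\sL_P(f)\leq\Lambda:=\liminf_{\nu\to\infty}\sL_{P_\nu}(f_\nu).
\]
\end{proposition}

\begin{proof}
We may assume that $\sL_{P_\nu}(f_\nu)\to\Lambda$. Choose $r>0$ with $2rB\subseteq P_\nu$ for all $\nu$. Then $|\bv_{P_\nu}|\leq1/(2r)$, so the denominator in \eqref{eq:difference-energy} is at most $|z|/r$. For $|z|\leq r$, identity \eqref{eq:mass} and Lemma~\ref{lem:energy} give
\[
\int_{2rB}\hat f_\nu^2\,dx\leq C,\qquad
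\int_{rB}\bigl(\hat f_\nu(x+z)-\hat f_\nu(x)\bigr)^2dx\leq\frac{C|z|}{r}.
\]
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2(rB)$ and almost everywhere on $rB$. Since each $\hat f_\nu$ is constant along rays, this subsequence converges in $L^2_{\mathrm{loc}}(\R^n)$ and almost everywhere on $\R^n$ to a function $g$ that is constant along rays.

For every $z\in\R^n$, Fatou's lemma, \eqref{eq:v-limit}, and Lemma~\ref{lem:energy} yield
\begin{equation}\label{eq:fatou}
E_z(P,g)\leq\liminf_{\nu\to\infty}E_z(P_\nu,\hat f_\nu)\leq\Lambda<\infty.
\end{equation}
Let $U_i$ be one of the open pyramids of $P$. The denominator in $E_z(P,g)$ vanishes on $U_i\cap(U_i-z)$, so $g(x+z)=g(x)$ for almost every $x$ in this set. As $z$ is arbitrary, Fubini's theorem shows that $g(y)=g(x)$ for almost every $(x,y)\in U_i\times U_i$. Thus $g$ equals a constant $f_i$ almost everywhere on $U_i$, and hence on $C_i$. That is, $g=\hat f$. Taking the supremum over $z$ in \eqref{eq:fatou} and applying Lemma~\ref{lem:energy} to $P$ gives $\sL_P(f)\leq\Lambda$.
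\end{proof}

\subsection{Support variations and upper semicontinuity}

For a facet function $f$ on $Q$, put
\[
Q[f]=\{x:\ip{v_i}{x}\leq1+f_i\text{ for all }i\}.
\]
The next formula is known; see \cite[proof of Thm.~2.4]{Izm10}. We include a derivation.

\begin{lemma}\label{lem:volume}
The function $V(t)=\Vol(Q[tf])$ satisfies
\[
V'(0)=\sM_Q(f,\one),\qquad V''(0)=(n-1)\sM_Q(f)-\sL_Q(f).
\]
\end{lemma}

\begin{proof}
For small $|t|$, \eqref{eq:first-variation} gives $V'(t)=\sum_ih_if_iS_i(t)$, where $S_i(t)$ is the area of the facet of $Q[tf]$ with normal $u_i$. The projection of this facet onto $u_i^\perp$ is given by
\[
\ip{y}{u_j}\leq h_j(1+tf_j)-h_i(1+tf_i)\cos\theta_{ij}\qquad(u_j\neq\pm u_i),
\]
and the component of $u_j$ in $u_i^\perp$ has length $\sin\theta_{ij}$. Each facet of $F_i$ equals $R_{ij}$ for exactly one $j$. Thus \eqref{eq:first-variation} applies in $u_i^\perp$ and gives
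\[
h_iS_i'(0)=h_i\sum_{j:\,j\sim i}\frac{h_jf_j-h_if_i\cos\theta_{ij}}{\sin\theta_{ij}}\,\cH^{n-2}(R_{ij})
=\gamma_if_i+\sum_{j:\,j\sim i}c_{ij}(f_j-f_i),
\]
with $\gamma_i$ independent of $f$. For $f=\one$ we have $S_i(t)=(1+t)^{n-1}S_i(0)$, so $\gamma_i=(n-1)m_i$. Multiplying by $f_i$ and summing over $i$ gives $V''(0)$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every facet function $f$ on $P$, there are facet functions $f_\nu$ on $P_\nu$ with
\[
\hat f_\nu\to\hat f\ \text{ in }L^2_{\mathrm{loc}}(\R^n),\qquad
\limsup_{\nu\to\infty}\sL_{P_\nu}(f_\nu)\leq\sL_P(f).
\]
If the polytopes are origin-symmetric and $f$ is even, the $f_\nu$ can be taken even.
\end{proposition}

\begin{proof}
The sets $P[tf]$ are the horizontal slices of the polyhedron
\[
\Pi=\{(x,t)\in\R^{n+1}:\ip{v_i}{x}\leq1+tf_i\text{ for all }i\},
\]
which has finitely many vertices. The claim is unchanged if $f$ is multiplied by a small positive number. We may therefore assume that $|f_i|<1$, that every inequality of $L=P[f]$ defines a facet, and that $\Pi$ has no vertex with $0<t<1$. The polytope $\Pi\cap\{0\leq t\leq1\}$ is then the convex hull of its bottom and top slices, so
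\begin{equation}\label{eq:linear}
(1-t)P+tL=P[tf]\qquad(0\leq t\leq1).
\end{equation}

For any polytope $Q$ with the origin in its interior, define a facet function $f^Q$ by evaluating $h_L-1$ at the vertices of $Q^*$. Then $f^P=f$, and we set $f_\nu=f^{P_\nu}$. In the symmetric case $L=-L$, so $f_\nu$ is even. Since $\hat f_\nu=h_L\circ\bv_{P_\nu}-1$, \eqref{eq:v-limit} gives $\hat f_\nu\to\hat f$ in $L^2_{\mathrm{loc}}(\R^n)$.

By the definition of $f^Q$,
\[
(1-t)Q+tL\subseteq Q[tf^Q]\qquad(0\leq t\leq1),
\]
with equality for $Q=P$ by \eqref{eq:linear}. At $t=0$, the volumes of the two sides agree, and so do their first derivatives, by \eqref{eq:minkowski} and Lemma~\ref{lem:volume}. Comparing second derivatives, we obtain
\begin{equation}\label{eq:comparison}
\sL_Q(f^Q)\leq(n-1)\sM_Q(f^Q)-p_Q''(0),
\end{equation}
again with equality for $Q=P$. By \eqref{eq:mass-limit} and the continuity of $p_Q''(0)$, the right-hand side for $Q=P_\nu$ converges to its value for $Q=P$, which is $\sL_P(f)$.
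\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit $P$ is origin-symmetric, and all the polytopes have the origin in their interiors. Apply Proposition~\ref{prop:upper} to a minimizer $f$ in \eqref{eq:rayleigh} for $P$. By \eqref{eq:mass-limit}, $\tM_{P_\nu}(f_\nu)\to\tM_P(f)>0$. Hence $f_\nu$ is even and nonconstant for large $\nu$, and
\[
\limsup_{\nu\to\infty}\lambda_{1,e}(P_\nu)
\leq\limsup_{\nu\to\infty}\frac{\sL_{P_\nu}(f_\nu)}{\tM_{P_\nu}(f_\nu)}
\leq\lambda_{1,e}(P).
\]

Next, let $g_\nu$ be a minimizer for $P_\nu$, normalized by $\sM_{P_\nu}(g_\nu,\one)=0$ and $\sM_{P_\nu}(g_\nu)=1$. The energies $\sL_{P_\nu}(g_\nu)=\lambda_{1,e}(P_\nu)$ are bounded by the first part, so Proposition~\ref{prop:lower} provides a limiting facet function $g$ on $P$. It is even because every $\hat g_\nu$ is even, and $\tM_P(g)=1$ by \eqref{eq:mass-limit}. Therefore
\[
\lambda_{1,e}(P)\leq\sL_P(g)\leq\liminf_{\nu\to\infty}\lambda_{1,e}(P_\nu).\qedhere
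\]
\end{proof}

We close with the sources of the ideas used above. Radial extensions, the identities \eqref{eq:mass} and \eqref{eq:wall}, the statement of Proposition~\ref{prop:lower}, and its application to eigenfunctions are due to Hu and Ivaki \cite[Sec.~3]{HI26b}. The test functions $f^Q$ are theirs as well, up to an additive constant, and \eqref{eq:comparison} is a form of \cite[Lem.~8.9]{HI26a}. Earlier, Milman \cite[Sec.~1.4]{Mil24}, following Putterman \cite{Put21}, defined an even eigenvalue for nonsmooth bodies through mixed volumes and noted its upper semicontinuity. Identity \eqref{eq:linear} is classical; see \cite[App.~A]{Izm10} for a formulation with normal fans.

Bounding the translates of a piecewise constant function by applying the Cauchy--Schwarz inequality to its jumps along a segment, and then invoking the Kolmogorov--Riesz theorem, is a standard method for finite volume schemes; see Eymard, Gallou\"et, and Herbin \cite{EGH00}. Lemma~\ref{lem:energy} adapts that method, and it parallels the description of Sobolev functions by difference quotients \cite[Prop.~IX.3]{Bre83}. The step added here is to keep the increment of $\bv_Q$ in the denominator. This turns the estimate into an exact formula for the energy that passes to Hausdorff limits.

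\begin{thebibliography}{EGH00}

\bibitem[Bre83]{Bre83}
H.~Brezis, \emph{Analyse fonctionnelle: th\'eorie et applications}, Masson, Paris, 1983.

\bibitem[EGH00]{EGH00}
R.~Eymard, T.~Gallou\"et, and R.~Herbin, \emph{Finite volume methods}, Handbook of Numerical Analysis, vol.~VII, North-Holland, Amsterdam, 2000, pp.~713--1020.

\bibitem[HI26a]{HI26a}
Y.~Hu and M.~N. Ivaki, \emph{Centro-affine spectral geometry of polytopes}, arXiv:2609.21670, 2026.

\bibitem[HI26b]{HI26b}
Y.~Hu and M.~N. Ivaki, \emph{Continuity of the centro-affine spectral gap for polytopes}, arXiv:2611.39964, 2026.

\bibitem[Izm10]{Izm10}
I.~Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. \textbf{178} (2010), 427--444; arXiv:0704.0349.

\bibitem[Mil24]{Mil24}
E.~Milman, \emph{A sharp centro-affine isospectral inequality of Szeg\H{o}--Weinberger type and the $L^p$-Minkowski problem}, J. Differential Geom. \textbf{127} (2024), 373--408; arXiv:2103.02994.

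\bibitem[Put21]{Put21}
E.~Putterman, \emph{Equivalence of the local and global versions of the $L^p$-Brunn--Minkowski inequality}, J. Funct. Anal. \textbf{280} (2021), 108956.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded ed., Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
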